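\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{B\'ezout bounds for coinvariants of Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\mfv}{\mathfrak{v}}
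\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We prove an effective form of the theorem of Etingof and Schedler that a Lie algebra of vector fields with finitely many leaves on an affine scheme has finite-dimensional coinvariants. Suppose that $X\subseteq\bA^N$ has dimension $n$, is defined by equations of degree at most $d$, and has finitely many leaves, whose tangent spaces are spanned by fields of degree at most $d$ in the Lie algebra. Then the coinvariants have dimension at most $2^nd^N$, and at most $\deg(X)(2d)^n$ if $X$ is equidimensional and Cohen--Macaulay. Both bounds are optimal up to the factor $2^n$, whereas the general estimate for $\caD$-modules is doubly exponential in $N$. In particular, we bound the zeroth Poisson homology of every affine Poisson scheme with finitely many symplectic leaves. We remove the factor $2^n$ in three cases; whether this can always be done is left open. The proofs use reduction modulo large primes.
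\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Vector fields of bounded degree on affine schemes}
The ground field $\bk$ is algebraically closed and has characteristic zero. Fix a nonempty closed subscheme $X\subseteq\bA^N$ of dimension $n$, with ideal $I_X$ and coordinate ring $\cO_X$, and a Lie algebra $\mfv$ of derivations of $\cO_X$. Write $\mfv|_x$ for the space of values of $\mfv$ at a closed point $x$.

Etingof and Schedler \cite[Theorem 1.1]{ES} proved that
\[
(\cO_X)_\mfv:=\cO_X/\mfv(\cO_X)
\]
is finite-dimensional provided that $\dim\{x\in X\mid \dim\mfv|_x\le i\}\le i$ for every $i$. This condition says that $X$ has finitely many leaves. Their result extends \cite[Theorem 4]{BEG} and \cite[Theorem 3.1]{ESdm}, which concern Hamiltonian vector fields; see \cite{ESsur} for a survey. The proof identifies the coinvariants with a direct image of a holonomic $\caD$-module $M(X,\mfv)$, and gives no estimate of their dimension.

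Let $\mfv_{\le d}\subseteq\mfv$ be the subspace of fields which are restrictions of fields $\sum_i\xi^i\partial_i$ on $\bA^N$ with all $\deg\xi^i\le d$. The degree of an equidimensional subscheme of $\bA^N$ means the degree of its scheme-theoretic closure in $\bP^N$. Here is our main result.

\begin{theorem}\label{t:main}
Let $d,e\ge1$. Suppose that $I_X$ is generated by polynomials of degree at most $e$, and that
\begin{equation}\label{e:hyp}
\dim\{x\in X\mid \dim\mfv_{\le d}|_x\le i\}\le i\qquad\text{for all }i\ge0 .
\end{equation}
Put $\delta:=\max(d,e)$. Then
\[
\dim(\cO_X)_\mfv\le e^{N-n}(d+\delta)^n\le 2^n\delta^N .
\]
If $X$ is equidimensional and Cohen--Macaulay, then also
\[
\dim(\cO_X)_\mfv\le \deg(X)\,(2d)^n .
\]
\end{theorem}

The $\cO_X$-module spanned by $\mfv$ is finitely generated. Hence every pair $(X,\mfv)$ with finitely many leaves satisfies \eqref{e:hyp} for some $d$, and the theorem covers all cases of \cite[Theorem 1.1]{ES}. For all $N,n,d,e$ there is a smooth example in which the dimension equals $e^{N-n}d^n=\deg(X)d^n$ (Example \ref{ex:sharp}). So only the factor $2^n$ in the bounds $2^n\delta^N$ and $\deg(X)(2d)^n$ can be improved. For $n=0$ the theorem is B\'ezout's inequality.

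On a Poisson scheme, the Hamiltonian vector fields of the coordinates span the tangent spaces of the symplectic leaves. We thus obtain a bound for $\HP_0(\cO_X)=\cO_X/\{\cO_X,\cO_X\}$.

\begin{corollary}\label{c:poisson}
Suppose that $X$ is Poisson with finitely many symplectic leaves, that $I_X$ is generated in degree at most $e$, and that the brackets $\{x_i,x_j\}$ are represented by polynomials of degree at most $d$. Then $\dim\HP_0(\cO_X)$ satisfies the bounds of Theorem \ref{t:main}.
\end{corollary}

In the following cases we find the optimal constant.

\begin{theorem}\label{t:sharp}
Keep the hypotheses of Theorem \ref{t:main}. Then $\dim(\cO_X)_\mfv\le\delta^N$ under any one of the following conditions:
\begin{itemize}
\item[(i)] $\bk=\bC$ and $M(X,\mfv)$ is regular holonomic (in the algebraic sense, so also at infinity);
\item[(ii)] $\mfv$ is the restriction of a Lie algebra of vector fields of degree at most $d$ on $\bA^N$ which preserves a space $F$ of polynomials of degree at most $e$ generating $I_X$;
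\item[(iii)] $\bA^N$ has a Poisson bracket with $\deg\{x_i,x_j\}\le d$, the ideal $I_X$ is generated by Casimir functions of degree at most $e$, and $\mfv$ consists of the Hamiltonian vector fields on $X$.
\end{itemize}
In case (i) the dimension is at most $e^{N-n}\delta^n$, and at most $\deg(X)d^n$ if $X$ is equidimensional and Cohen--Macaulay.
\end{theorem}

We have not been able to settle the general case.

\begin{question}
Do the hypotheses of Theorem \ref{t:main} imply that $\dim(\cO_X)_\mfv\le\delta^N$?
\end{question}

We know of two kinds of earlier estimates. In the Poisson case, \cite[Proposition 3.5]{ESdm} bounds the space of traces supported at one point by the codimension of a commutative ideal depending on a covector. This controls all traces on a cone, and is developed for quotient singularities in \cite{EGPRS}. The analogous global estimate is false, because of irregular singularities at infinity (Example \ref{ex:irr}). On the other hand, Grigoriev's weak B\'ezout inequality \cite{Gri} holds for arbitrary linear differential systems. Together with Proposition \ref{p:rank} below, it gives the bound $(4N^2\delta)^{2N\cdot4^{N-1}}$ in our setting. Theorem \ref{t:main} lowers the exponent of $\delta$ from $2N\cdot 4^{N-1}$ to its optimal value $N$.

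\subsection{Goals and outline of the paper}
In \S\ref{s:gen} we derive Theorem \ref{t:main} from a finer inequality with one term for each leaf (Theorem \ref{t:leaf}). To prove the latter, we reduce the $\caD$-module modulo a prime $p$ and study its support over the center of the Weyl algebra. This is the $p$-support of Kontsevich \cite{Kon} and Bitoun \cite{Bit}; for earlier use of characteristic $p$ in the study of Poisson traces, see \cite{CEJZ}. Unlike the singular support, the $p$-support sees irregular singularities. The key observation is that the symbol of a vector field in the defining ideal grows on the $p$-support at most like the $p$-th root of the cotangent coordinates. This lets us bound the degree of the $p$-support, with an error that disappears as $p\to\infty$.

In \S\ref{s:sharp} we prove Theorem \ref{t:sharp}. Part (i) follows quickly from a rank formula of Ito and Takeuchi \cite{IT}. For (ii) and (iii) we tensor a complex of differential operators with an Ulrich bundle, adapting the method of Eisenbud and Schreyer \cite{EiS} for free resolutions over polynomial rings. Examples are collected in \S\ref{s:ex}.

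\section{General theory}\label{s:gen}
Let $\caD=\bk\langle x_1,\dots,x_N,\partial_1,\dots,\partial_N\rangle$ be the Weyl algebra. All $\caD$-modules are right modules. Let $\caD_{a,b}$ be the span of the monomials $x^\alpha\partial^\beta$ with $|\alpha|\le a$ and $|\beta|\le b$, so that $\caD_{a,b}\caD_{a',b'}\subseteq\caD_{a+a',b+b'}$. We write $\gr$ for the associated graded with respect to order, and $\eta_i$ for the symbol of $\partial_i$. For an irreducible closed subvariety $Z\subseteq\bA^N$, let $T^*_Z$ be the closure of the conormal bundle of its smooth locus.

We use the following form of B\'ezout's inequality \cite[Proposition 7.1 and Theorem 12.2]{Ful}.

\begin{lemma}\label{l:bezout}
Let $Y$ be a projective scheme of pure dimension $m$ over a field $K$, and let $s_1,\dots,s_m$ be sections of globally generated line bundles $L_1,\dots,L_m$. Let $T$ be a finite, open and closed subscheme of their common zero scheme. If $Y$ is Cohen--Macaulay at the points of $T$, then $\dim_K\cO_T\le L_1\cdots L_m\cdot[Y]$.
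\end{lemma}

\subsection{A refinement of Theorem \ref{t:main} in terms of leaves}
Following \cite[\S2.2]{ES}, we realize $M(X,\mfv)$ as $\caD/J$, where the right ideal $J$ is generated by $I_X$ and by all lifts to $\bA^N$ of elements of $\mfv$. For $M=M(X,\mfv)$ we then have $M/\sum_iM\partial_i=(\cO_X)_\mfv$.

\begin{definition}
For a $\caD$-module $M$, put $\rho(M):=\dim_{\bk(\partial)}M\otimes_{\bk[\partial]}\bk(\partial)$.
\end{definition}

This is the generic rank of the Fourier transform of $M$, so it is finite if $M$ is holonomic. We use the same notation over other ground fields. The next statement is the usual bound on the number of power series solutions of a differential system.

\begin{proposition}\label{p:rank}
For every $\caD$-module $M$, we have $\dim M/\sum_iM\partial_i\le\rho(M)$.
\end{proposition}
\begin{proof}
Let $m_1,\dots,m_s\in M$ be linearly independent modulo $\sum_iM\partial_i$. Choose functionals $\phi_1,\dots,\phi_s$ dual to them and vanishing on $\sum_iM\partial_i$, and set
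\[
\Phi_l(m):=\phi_l(m\exp(\lambda\cdot x))\in\bk[\![\lambda_1,\dots,\lambda_N]\!].
\]
Since $\partial_i\exp(\lambda\cdot x)=\exp(\lambda\cdot x)(\partial_i+\lambda_i)$, we have $\Phi_l(m\partial_i)=\lambda_i\Phi_l(m)$. The matrix $(\Phi_l(m_j))$ is the identity at $\lambda=0$, so it is invertible. Hence the $m_j$ are linearly independent over $\bk[\partial]$.
\end{proof}

\begin{theorem}\label{t:leaf}
Let $d\ge1$, and let $M=\caD/J$ be a holonomic module with characteristic cycle $\sum_Zm_Z[T_Z^*]$. Suppose that, whenever $m_Z>0$, the right ideal $J$ contains $\dim Z$ vector fields of degree at most $d$ which are linearly independent at some point of $Z$. Then
\[
\rho(M)\le\sum_Zm_Z\deg(Z)\,d^{\dim Z}.
\]
\end{theorem}

We prove this in \S\ref{ss:modp}. When $M=M(X,\mfv)$ and there are finitely many leaves, the varieties $Z$ which occur are closures of leaves \cite[\S2.3]{ES}.

\subsection{Multiplicities and proof of Theorem \ref{t:main}}\label{ss:main-pf}
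Let $M=M(X,\mfv)$, and let $\Sigma_0\subseteq X\times\bA^N$ be cut out by the symbols of the fields in $\mfv_{\le d}$. Over a point where $\mfv_{\le d}$ has rank $i$, the fiber of $\Sigma_0$ has dimension $N-i$. Thus $\dim\Sigma_0\le N$ by \eqref{e:hyp}. As $\gr M$ is a quotient of $\cO_{\Sigma_0}$, the module $M$ is holonomic. Condition \eqref{e:hyp} also shows that every subvariety $Z\subseteq X$ has a point where $\mfv_{\le d}$ has rank at least $\dim Z$. So Theorem \ref{t:leaf} applies, and it remains to estimate the $m_Z$.

Choose a Cohen--Macaulay closed subscheme $X'\subseteq\bA^N$ of pure dimension $n$ containing $X$, and an integer $c$, such that $\Sigma_0$ is cut out in $X'\times\bA^N$ by polynomials of degree at most $c$ in $x$ and at most one in $\eta$. We use two choices:
\begin{itemize}
\item[(a)] $X'$ is cut out by $N-n$ general elements of $I_X$ of degree at most $e$, so that $\deg X'\le e^{N-n}$, and $c=\delta$;
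\item[(b)] $X'=X$ and $c=d$, if $X$ is equidimensional and Cohen--Macaulay.
\end{itemize}
Since $\dim\Sigma_0\le N$, the scheme $\Sigma'\subseteq X'\times\bA^N$ cut out by $n$ general linear combinations of the equations of $\Sigma_0$ has dimension at most $N$. It is therefore Cohen--Macaulay of pure dimension $N$. Its multiplicity along $T^*_Z$ is at least $m_Z$.

Fix $r\le n$. Let $T_r$ be the intersection of $\Sigma'$ with $r$ general affine hyperplanes in the variables $x$ and $N-r$ general affine hyperplanes in the variables $\eta$. This scheme is finite. Because $\Sigma'$ is Cohen--Macaulay, the length of $T_r$ is the sum of the intersection multiplicities of the cycle $[\Sigma']$ with these hyperplanes. If $\dim Z=r$, the first $r$ hyperplanes meet $Z$ in $\deg Z$ smooth points, and the others meet the conormal space at each of these in one point. Apply Lemma \ref{l:bezout} on $\overline{X'}\times\bP^N$, with hyperplane classes $h$ and $h'$. We get
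\begin{equation}\label{e:mult}
\sum_{\dim Z=r}m_Z\deg Z\ \le\ \dim\cO_{T_r}\ \le\ (ch+h')^nh^rh'^{N-r}=\deg(X')\binom nrc^{n-r}.
\end{equation}
Proposition \ref{p:rank} and Theorem \ref{t:leaf} now give
\[
\dim(\cO_X)_\mfv\le\deg(X')\sum_{r=0}^n\binom nrc^{n-r}d^r=\deg(X')(c+d)^n .
\]
The choices (a) and (b) yield the two assertions of Theorem \ref{t:main}. \qed

\begin{remark}
The last sum may be restricted to those $r$ which are dimensions of leaves. For instance, if every leaf has dimension $0$ or $n$, as for the complete intersections of \cite[\S5]{ES}, the factor $2^n$ can be replaced by $2$.
\end{remark}

\subsection{Reduction modulo $p$ and proof of Theorem \ref{t:leaf}}\label{ss:modp}
Let $A\subseteq\bk$ be a finitely generated subring. A \emph{reduction} is a homomorphism from $A$ to $\bF=\overline{\bF}_p$. A statement holds for \emph{general} reductions if it holds whenever a certain nonzero element of $A$ has nonzero image. Such reductions exist for all large $p$. Subscripts will indicate the ring of scalars.

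\begin{lemma}\label{l:reduction}
Let $M_A$ be a finitely generated $\caD_A$-module, and let $C_A$ be a bounded complex of finitely generated free $\caD_A$-modules. For general reductions,
\[
\rho(M_\bF)=\rho(M_\bk),\qquad \rho(H_i(C_\bF))=\rho(H_i(C_\bk))\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Choose generators of $M_A$ and filter it by degree in $x$. The steps are finitely generated $A[\partial]$-modules, and the associated graded module is finitely generated over the commutative ring $A[\partial][x]$. By generic freeness, there is a nonzero $g\in A[\partial]$ such that $M_A\otimes_{A[\partial]}A[\partial][g^{-1}]$ is a direct sum of finitely generated projective modules. Its fibers all have the same dimension, which proves the first equality when $g$ has nonzero reduction.

For the second, choose $g$ to work for all homology modules of $C_A$ and all cokernels of its differentials. After inverting $g$ these modules are flat, so homology commutes with base change.
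\end{proof}

Let $M=\caD/J$ be as in Theorem \ref{t:leaf}. Choose finitely many generators of $J$ whose symbols generate $\gr J$, and include among them the vector fields from the hypothesis. These symbols cut out the scheme $\Sigma=\Spec\gr M$, whose cycle is $\sum m_Z[T^*_Z]$. Take $A$ large enough that all these objects are defined over it. By the standard constructibility theorems \cite[\S9]{EGA}, the following hold for a general reduction.
\begin{itemize}
\item Each $Z$ with $m_Z>0$ reduces to an irreducible variety of the same dimension and degree. The chosen vector fields remain linearly independent at its generic point.
\item The components of $\Sigma_\bF$ are the reductions of the $T^*_Z$, with the same multiplicities. Each is a vector subbundle of rank $N-\dim Z$ over a dense open subset of $Z_\bF$.
\end{itemize}
Fix such a reduction for which also $\rho(M_\bF)=\rho(M)$. Note that $\gr M_\bF$ is a quotient of $\cO_{\Sigma_\bF}$.

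The algebra $\caD_\bF$ is free over its center
\[
S=\bF[u_1,\dots,u_N,v_1,\dots,v_N],\qquad u_i=x_i^p,\quad v_i=\partial_i^p,
\]
with basis $x^\alpha\partial^\beta$, $0\le\alpha_i,\beta_i<p$. Thus $M_\bF$ is a finitely generated $S$-module. Its support has dimension at most $N$, since that of $\gr M_\bF$ does. The Frobenius map identifies subvarieties of $\Spec\bF[x]$ with those of $\Spec\bF[u]$, preserving dimension and degree. We may therefore regard $m_Z$ as defined for irreducible closed $Z\subseteq\Spec\bF[u]$; it is zero unless $Z$ is the base of a component of $\Sigma_\bF$.

For an irreducible closed subvariety $\Lambda\subseteq\Spec S$, let $Z_\Lambda$ be the closure of its image in $\Spec\bF[u]$. Let $q_\Lambda$ be the degree of the generic fiber of $\Lambda\to Z_\Lambda$, as a subvariety of $\bA^N$ over $\bF(Z_\Lambda)$. If $\dim\Lambda=N$, let $\ell_\Lambda$ be the length of the $S$-module $M_\bF$ at the generic point of $\Lambda$. Given a nonarchimedean absolute value on $\bF(\Lambda)$, write
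\[
\langle u\rangle:=\max(1,|u_1|,\dots,|u_N|),\qquad\langle v\rangle:=\max(1,|v_1|,\dots,|v_N|).
\]
We need three propositions, whose proofs are postponed to the following subsections.

\begin{proposition}\label{p:length}
For every irreducible closed $Z\subseteq\Spec\bF[u]$, we have $\sum_\Lambda\ell_\Lambda q_\Lambda\le p^Nm_Z$, where the sum is over the $N$-dimensional $\Lambda$ with $Z_\Lambda=Z$.
\end{proposition}

\begin{proposition}\label{p:growth}
Let $\xi=\sum_i\xi^i\partial_i\in J_\bF$ be a vector field of degree at most $d$, and put $z=\sum_i(\xi^i)^pv_i\in S$. Let $\Lambda$ be a component of the support of $M_\bF$. Then every nonarchimedean absolute value on $\bF(\Lambda)$ which is trivial on $\bF$ satisfies
\begin{equation}\label{e:growth}
|z|\le\langle u\rangle^d\langle v\rangle^{1/p}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p:degree}
Let $\Lambda\subseteq\Spec S$ be an irreducible closed subvariety of dimension $N$ which dominates $\Spec\bF[v]$, and put $r=\dim Z_\Lambda$. Let $(a_{ji})$ be an $r\times N$ matrix of polynomials in $u$ of degree at most $d$, with rank $r$ at the generic point of $Z_\Lambda$. Suppose that each $z_j=\sum_ia_{ji}v_i$ satisfies \eqref{e:growth} for all such absolute values. Then
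\[
[\bF(\Lambda):\bF(v)]\le(1+2r/p)^r\,q_\Lambda\deg(Z_\Lambda)\,d^r .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:leaf}]
The field $\bF(\partial)=\bF[\partial]\otimes_{\bF[v]}\bF(v)$ has degree $p^N$ over $\bF(v)$. Hence
\[
p^N\rho(M)=\dim_{\bF(v)}M_\bF\otimes_{\bF[v]}\bF(v)=\sum_\Lambda\ell_\Lambda\,[\bF(\Lambda):\bF(v)],
\]
where $\Lambda$ runs over the components of the support which dominate $\Spec\bF[v]$. These have dimension $N$. By Proposition \ref{p:length}, each has $m_{Z_\Lambda}>0$, so $J_\bF$ contains $\dim Z_\Lambda$ vector fields of degree at most $d$ which are generically independent on $Z_\Lambda$. The $p$-th powers of their coefficients have degree at most $d$ in $u$. By Proposition \ref{p:growth}, they form a matrix to which Proposition \ref{p:degree} applies. Using Proposition \ref{p:length} once more, we obtain
\[
\rho(M)\le(1+2N/p)^N\sum_Zm_Z\deg(Z)\,d^{\dim Z}.
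\]
Now let $p\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{p:length}}
Put $r=\dim Z$, and let $(R,\mathfrak n)$ be the local ring of $\bF[u]$ at the generic point of $Z$. Let $P$ be a finitely generated $S$-module whose support has dimension at most $N$. Denote by $P^Z\subseteq P\otimes_{\bF[u]}R$ the submodule of elements killed by a power of $\mathfrak n$. It is a finitely generated $R[v]$-module of dimension at most $N-r$. Its components of dimension $N-r$ are the generic fibers of the $N$-dimensional components $\Lambda$ of the support of $P$ with $Z_\Lambda=Z$. At their generic points, $P^Z$ and $P$ have the same length $\ell_\Lambda(P)$.

Give $u_i$ degree $0$ and $v_i$ degree $p$. A good filtration on $P$ induces one on $P^Z$, and additivity of multiplicities gives
\[
\operatorname{length}_R(P^Z_{\le pj})=\Bigl(\sum_\Lambda\ell_\Lambda(P)\,q_\Lambda\Bigr)\frac{j^{N-r}}{(N-r)!}+o(j^{N-r})\qquad(j\to\infty).
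\]
The order filtration on $M_\bF$ is good in this sense, and $\gr(M_\bF^Z)\subseteq(\gr M_\bF)^Z$. So the sum in parentheses for $M_\bF$ is at most that for $\gr M_\bF$, and hence at most that for $\cO_{\Sigma_\bF}$. Here $S$ acts on $\cO_{\Sigma_\bF}$ by $u_i=x_i^p$ and $v_i=\eta_i^p$.

For $\cO_{\Sigma_\bF}$, the only possible term comes from the Frobenius image of the component with base $Z$. The generic fiber of this image is a linear space, so $q_\Lambda=1$. The Frobenius map of an $N$-dimensional variety has degree $p^N$, so the length is $p^Nm_Z$. \qed

\subsection{Proof of Proposition \ref{p:growth}}
Let $M_{a,b}\subseteq M_\bF$ be the image of $\caD_{a,b}$. Since $[\xi,x_i]\in\caD_{d,0}$ and $[\xi,\partial_i]\in\caD_{d-1,1}$, the Leibniz rule gives $[\xi,\caD_{a,b}]\subseteq\caD_{a+d-1,b}$. For $P\in\caD_\bF$ we have $\xi P\in J_\bF$, and so $P\xi\equiv-[\xi,P]$ modulo $J_\bF$. Therefore
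\[
M_{a,b}\,\xi\subseteq M_{a+d-1,b}.
\]
In $\caD_\bF$ one has $z=\xi^p-\xi^{[p]}$, where $\xi^{[p]}=\sum_i\xi^p(x_i)\partial_i$ is the $p$-th power of $\xi$ as a derivation \cite[Lemma 1.3.1]{BMR}. The field $\xi^{[p]}$ has degree at most $p(d-1)+1\le pd$. It follows that $M_{a,b}\,z\subseteq M_{a+pd,b+1}$. Writing $\bar1$ for the generator of $M_\bF$, we get
\[
\bar1\cdot z^j\in M_{jpd,\,j}\qquad\text{for all }j\ge1 .
\]

Put $L=\bF(\Lambda)$. The space $M_\bF\otimes_SL$ is nonzero, and $\bar1$ generates it over $\caD_\bF\otimes_SL$. So there is an $L$-linear functional $\theta$ on it with $\theta(\bar1)=1$. Let $B$ be the maximum of $|\theta(\bar1\cdot x^\alpha\partial^\beta)|$ over $0\le\alpha_i,\beta_i<p$. Dividing the exponents of a monomial by $p$ with remainder, we see that $|\theta(m)|\le B\langle u\rangle^{a/p}\langle v\rangle^{b/p}$ for all $m\in M_{a,b}$. Hence
\[
|z|^j=|\theta(\bar1\cdot z^j)|\le B\langle u\rangle^{jd}\langle v\rangle^{j/p}.
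\]
Take $j$-th roots and let $j\to\infty$. \qed

\subsection{Proof of Proposition \ref{p:degree}}
Write $Z=Z_\Lambda$ and $L=\bF(\Lambda)$. If $r=0$, both sides of the inequality are one, so assume $r\ge1$. Renumber the $v_i$ so that $\Delta:=\det(a_{ji})_{i,j\le r}$ is nonzero on $Z$. Put $v'=(v_1,\dots,v_r)$, $v''=(v_{r+1},\dots,v_N)$, and $K=\bF(v'')$.

Let $\Gamma$ be the normalization of the closure in $\bP^N_K\times\bP^r_K$ of the $L$-point $(u,v')$. It is a normal integral projective $K$-scheme of dimension $r$ with function field $L$. Let $H$ and $H'$ be the pullbacks of the two hyperplanes at infinity, and set $b_j:=H^{r-j}H'^j$. Then
\[
b_r=[L:K(v')]=[L:\bF(v)].
\]
If $\Gamma$ does not dominate $\overline Z_K$, then $b_0=0$. Otherwise $b_0=[L:\bF(Z)(v'')]\deg Z$. The first factor is the degree of a linear projection of the generic fiber of $\Lambda\to Z$, so it is at most $q_\Lambda$. In either case,
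\begin{equation}\label{e:b0}
b_0\le q_\Lambda\deg Z .
\end{equation}

A prime divisor $E$ on $\Gamma$ defines an absolute value $\exp(-\operatorname{ord}_E)$ which is trivial on $K$. For it, $\log\langle u\rangle$ and $\log\langle v\rangle$ are the coefficients of $E$ in $H$ and $H'$. The functions
\[
y_j:=\sum_{i\le r}a_{ji}v_i=z_j-\sum_{i>r}a_{ji}v_i
\]
satisfy \eqref{e:growth} for these absolute values, because $v_i\in K$ for $i>r$. By Cramer's rule, $|\Delta v_i|\le\langle u\rangle^{rd}\langle v\rangle^{1/p}$ for $i\le r$. Since also $|\Delta|\le\langle u\rangle^{rd}$, we get $|\Delta|\langle v\rangle^{1-1/p}\le\langle u\rangle^{rd}$. In other words,
\[
\dv(\Delta)+rdH-(1-1/p)H'\ge0 .
\]
Both $H$ and $H'$ are globally generated. Intersecting with $H^{r-1-j}H'^j$ gives $b_{j+1}\le2rd\,b_j$, and so
\begin{equation}\label{e:bj}
b_j\le(2rd)^jb_0\qquad(0\le j\le r).
\end{equation}

This rough estimate will serve to control error terms. There is a dense open subset of $\bA^r_K$ over which $v':\Gamma\to\bP^r_K$ is finite and flat, and whose preimage avoids $H$ and the zeros of $\Delta$. As $K$ is infinite, this subset contains a $K$-point $w$. The fiber $T$ over $w$ has $\dim_K\cO_T=b_r$, and $\Gamma$ is Cohen--Macaulay along $T$. Consider the functions
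\[
g_j:=\sum_{i\le r}a_{ji}(v_i-w_i)=y_j-\sum_{i\le r}a_{ji}w_i\qquad(1\le j\le r).
\]
They too satisfy \eqref{e:growth} along all prime divisors. By normality, $g_j^p$ is a section of $\cO(pdH+H')$.

Near $T$ the function $\Delta$ is invertible, so the $g_j^p$ generate the same ideal as the $(v_i-w_i)^p$. By flatness, this ideal has codimension $p^rb_r$ over $K$. Lemma \ref{l:bezout} gives $p^rb_r\le(pdH+H')^r$. Combining this with \eqref{e:bj}, we find
\[
b_r\le\sum_{j=0}^r\binom rjd^{r-j}p^{-j}b_j\le(1+2r/p)^rd^r\,b_0 .
\]
The proposition now follows from \eqref{e:b0}. \qed

\section{Cases with the optimal constant}\label{s:sharp}
\subsection{The regular case}
Let $M$ be an algebraic regular holonomic module on $\bC^N$ with characteristic cycle $\sum m_Z[T^*_Z]$. By \cite[Theorem 1.2]{IT}, for general $\lambda\in\bC^N$ the generic rank of its Fourier transform is
\begin{equation}\label{e:IT}
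\rho(M)=\sum_Zm_Z\cdot\#\bigl(T^*_Z\cap\{\eta=\lambda\}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sharp}.(i)]
In the notation of \S\ref{ss:main-pf}, the right side of \eqref{e:IT} is at most the length of $T_0$. By \eqref{e:mult}, this is at most $\deg(X')c^n$. Apply Proposition \ref{p:rank}, with the choices (a) and (b) of $X'$ and $c$.
\end{proof}

\subsection{Complexes with differentials of bounded degree}
The remaining cases need no regularity. They rest on the following inequality, proved in \S\ref{ss:complex-pf}.

\begin{proposition}\label{p:complex}
Let $C=(C_m\to\dots\to C_1\to C_0)$ be a complex of finitely generated free $\caD$-modules with holonomic homology and $C_0=\caD$. Suppose that the differentials are given by matrices whose entries have degree at most $\delta$ in $x$, where $\delta\ge1$. Then $\rho(H_0(C))\le\delta^N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:sharp}.(ii) and (iii)]
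In case (ii), the given vector fields on $\bA^N$ and the space $F$ span a finite-dimensional Lie subalgebra $\mfg\subseteq\caD$. Let $C=\wedge^\bullet\mfg\otimes\caD$ be the Chevalley--Eilenberg complex for its action on $\caD$ by left multiplication.

In case (iii), start from the Poisson homology complex $\Omega^\bullet_{\bA^N}$ of \cite{Bry}. Its differential sends $g\,dx_{i_1}\wedge\dots\wedge dx_{i_k}$ to a signed sum of terms of the form $\{g,x_{i_a}\}\,\omega$ and $g\,d\{x_{i_a},x_{i_b}\}\wedge\omega$, where $\omega$ is the product of the remaining differentials. So it is a matrix over $\caD$ with entries of degree at most $d$ in $x$, and it commutes with Casimir functions. Let this matrix act on free $\caD$-modules by left multiplication. Let $C$ be the total Koszul complex, with coefficients in the resulting complex, of finitely many Casimir generators of $I_X$ of degree at most $e$.

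In both cases the differentials have degree at most $\delta$ in $x$, and $H_0(C)$ surjects onto $M(X,\mfv)$. Filter $C$ by order, giving weight one to the exterior generators belonging to vector fields and weight zero to those belonging to equations. Then $\gr C$ is the Koszul complex on the equations of $X$ and the symbols of these vector fields. The fields span $\mfv|_x$ at every $x\in X$, so the homology of $\gr C$ has support of dimension at most $N$. Thus $C$ has holonomic homology, and Propositions \ref{p:complex} and \ref{p:rank} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:complex}}\label{ss:complex-pf}
We use the homogeneous Ulrich bundle for the $\delta$-th Veronese embedding found by Eisenbud, Schreyer, and Weyman \cite[\S5]{ESW}. Let $Q$ be the universal quotient bundle of rank $N$ on $\bP^N$. Let $\cE$ be obtained from $Q$ by applying the Schur functor of the partition $(\delta-1)\cdot(N,N-1,\dots,1)$. By Bott's theorem and Weyl's dimension formula, $\cE$ has rank $s=\delta^{\binom N2}$, and
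\begin{equation}\label{e:ulrich}
h^0(\cE)=\delta^{\binom{N+1}2}=s\,\delta^N,\qquad H^\bullet(\bP^N,\cE(-i\delta))=0\quad(1\le i\le N).
\end{equation}

The translation group acts on $\cE$, preserves the hyperplane at infinity $H$, and is simply transitive on $\bA^N$. Its invariant sections therefore trivialize $\cE$ over $\bA^N$. In this trivialization its Lie algebra acts by componentwise differentiation, which consequently preserves $\cE(tH)$ for every integer $t$. Hence an operator of degree at most $\delta$ in $x$, acting componentwise, maps $\cE(tH)$ to $\cE((t+\delta)H)$.

Choose a general reduction for which these properties of $\cE$ persist and Lemma \ref{l:reduction} holds for $C$. Put $K=\bF(\partial)$, and write $\lambda_i$ for $\partial_i$ viewed as an element of $K$. Then $\caD_\bF\otimes_{\bF[\partial]}K=K[x]$, and left multiplication by $\partial_i$ becomes $\partial/\partial x_i+\lambda_i$. The complex $C_K:=C_\bF\otimes_{\bF[\partial]}K$ has finite-dimensional homology, with $\dim_KH_0(C_K)=\rho(H_0(C))$.

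By the preceding discussion, $C_K^{\oplus s}$ extends to a complex of sheaves $\cC$ on $\bP^N_K$ with terms
\[
\cC^{-i}=\cE(-i\delta H)^{\oplus\operatorname{rk}C_i}.
\]
The spectral sequence for hypercohomology, together with \eqref{e:ulrich}, gives
\[
\dim_K\bH^0(\bP^N_K,\cC)\le\sum_{i\ge0}\operatorname{rk}(C_i)\,h^i(\cE(-i\delta))=s\,\delta^N .
\]

Now we use the characteristic. The differentials of $C_K$ are linear over $K[x_1^p,\dots,x_N^p]$, and its homology is finite-dimensional. So the homology is supported on a finite set $T$ of closed points of $\bA^N_K$, and $\cC$ is exact on $\bA^N_K\setminus T$. The Mayer--Vietoris sequence for the open sets $\bA^N_K$ and $\bP^N_K\setminus T$ shows that
\[
\bH^0(\bA^N_K,\cC)=H_0(C_K)^{\oplus s}
\]
is a direct summand of $\bH^0(\bP^N_K,\cC)$. Therefore $s\,\rho(H_0(C))\le s\,\delta^N$. \qed

\section{Examples}\label{s:ex}

\begin{example}\label{ex:sharp}
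Let $X=\{x_{n+1}^e=\dots=x_N^e=1\}$, and let $\mfv$ be spanned by the commuting fields $(x_i^d-1)\partial_i$ for $1\le i\le n$. Condition \eqref{e:hyp} holds, and
\[
(\cO_X)_\mfv=\cO_X/(x_1^d-1,\dots,x_n^d-1)
\]
has dimension $e^{N-n}d^n=\deg(X)d^n$. For $d=e$, the bound $\delta^N$ of Theorem \ref{t:sharp} is attained.
\end{example}

\begin{example}
The same order of growth occurs for normal Poisson varieties. Let $X\subseteq\bA^3$ be the cone over a smooth plane curve of degree $e\ge2$, with its Jacobian bracket, so that $d=e-1$. Then $\dim\HP_0(\cO_X)$ is the Milnor number $(e-1)^3$ (see \cite[\S5]{ES}), while $\deg(X)d^2=e(e-1)^2$.
\end{example}

\begin{example}\label{ex:irr}
Let $d,e\ge2$, let $X=\{y^e=0\}\subseteq\bA^2$, and let $\mfv$ be spanned by $\xi=\partial_x+x^{d-1}y\partial_y$. There is a single leaf. On $\bk[x]y^j$ the field acts as $\partial_x+jx^{d-1}$. The cokernel of this operator has dimension $d-1$ for $j>0$, and is zero for $j=0$. Thus
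\[
\dim(\cO_X)_\mfv=(d-1)(e-1),
\]
to be compared with the bound $de$ from Theorem \ref{t:leaf}. Yet the equations $y^e=\eta_1+x^{d-1}y\eta_2=0$ have no solution for general $\eta$, so the right side of \eqref{e:IT} is zero. Without regularity, then, one cannot bound the coinvariants by counting zeros of symbols at a general covector.
\end{example}

\begin{example}
Let $X=\Spec\bk[y_1,\dots,y_k,t,t^{-1}]$, embedded as a quadric in $\bA^{k+2}$. For an integer $m\ge1$, let $\mfv$ be spanned by $\partial_t$ and $\sum_iy_i\partial_{y_i}+mt\partial_t$. Both fields have degree at most two. The space $\mfv(\cO_X)$ is spanned by all monomials except the $y^\alpha t^{-1}$ with $|\alpha|=m$.

For $k=1$ there are two leaves and the coinvariants are one-dimensional, but every polynomial of degree at most $m$ maps to zero in them. So Theorem \ref{t:main} has no analogue bounding the degrees of representatives of the coinvariants. For $k=2$ there are infinitely many leaves, and the coinvariants have dimension $m+1$. So no bound in terms of $N$, $d$, and $e$ survives if \eqref{e:hyp} is weakened to the finite-dimensionality of $(\cO_X)_\mfv$.
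\end{example}

\begin{thebibliography}{EGPRS12}

\bibitem[BEG04]{BEG} Yu.~Berest, P.~Etingof, and V.~Ginzburg, \emph{Morita equivalence of Cherednik algebras}, J. Reine Angew. Math. \textbf{568} (2004), 81--98.

\bibitem[Bit19]{Bit} T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. \textbf{215} (2019); arXiv:1012.4081.

\bibitem[BMR08]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008), 945--991.

\bibitem[Bry88]{Bry} J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem[CEJZ]{CEJZ} Y.~Chen, P.~Etingof, D.~Jordan, and M.~Zhang, \emph{Poisson traces in positive characteristic}, arXiv:1112.6385.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

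\bibitem[EGPRS12]{EGPRS} P.~Etingof, S.~Gong, A.~Pacchiano, Q.~Ren, and T.~Schedler, \emph{Computational approaches to Poisson traces associated to finite subgroups of $\mathrm{Sp}_{2n}(\mathbf C)$}, Exp. Math. \textbf{21} (2012); arXiv:1101.5171.

\bibitem[EiS03]{ESW} D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[EiS09]{EiS} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[ES10]{ESdm} P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. \textbf{20} (2010), 958--987.

\bibitem[ES12]{ES} P.~Etingof and T.~Schedler, \emph{Coinvariants of Lie algebras of vector fields on algebraic varieties}, arXiv:1211.1883.

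\bibitem[ES18]{ESsur} P.~Etingof and T.~Schedler, \emph{Poisson traces, $D$-modules, and symplectic resolutions}, Lett. Math. Phys. \textbf{108} (2018); arXiv:1705.00423.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gri05]{Gri} D.~Grigoriev, \emph{Weak B\'ezout inequality for $D$-modules}, J. Complexity \textbf{21} (2005); arXiv:cs/0311053.

\bibitem[IT20]{IT} Y.~Ito and K.~Takeuchi, \emph{On irregularities of Fourier transforms of regular holonomic $\mathcal D$-modules}, Adv. Math. \textbf{366} (2020); arXiv:1801.07444.

\bibitem[Kon09]{Kon} M.~Kontsevich, \emph{Holonomic $\mathcal D$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009), 1--25.

\end{thebibliography}
\end{document}
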